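\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{Exact corrections to the conformal weights in the\\
$U_q[SU(2)]$ symmetric Heisenberg chain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the open Temperley-Lieb chain of $N$ sites at $q=e^{i\pi/(m+1)}$, for any real $m>1$. We prove that the ground state energy in each sector of fixed quantum spin has an asymptotic expansion to all orders in $1/N$ and $N^{-4/m}$, with logarithms only for certain rational $m$. We find in closed form the amplitudes of the first correction of each kind to the central charge and to the Kac weights. At $m=4$ they merge into a logarithm. For the 3-state Potts chain with free ends we obtain the exact $N^{-9/5}$ term of the energy and prove the conjectured absence of an $N^{-2}$ term. Nothing is assumed about the Bethe roots.
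\end{abstract}

\section{Introduction}

The open XXZ chain with $U_q[SU(2)]$ symmetry is critical for $q=e^{i\pi/(m+1)}$. Conformal invariance relates the $1/N$ term of its spin $j$ ground state energy to
\begin{equation}
\chi_j=\frac c{24}-h_{1,1+2j},\qquad c=1-\frac6{m(m+1)},\qquad h_{1,1+2j}=\frac{j(mj-1)}{m+1}.
\end{equation}
This term was derived from the Bethe Ansatz, under the usual assumptions on the roots, in \cite{HQB,PS,Zhou}. Beccaria \cite{Bec} tested it on the type-II highest weights for $m=3$ and $m=5$, removing the remaining dependence on $N$ by a fit.

Much less is known about that dependence. For periodic chains it is described by Lukyanov's effective Hamiltonian \cite{Luk}, and a formal expansion to higher orders was recently built at the Lee-Yang point \cite{APT}. The rigorous analyses \cite{Koz,DKKMT} also concern periodic chains. For open chains, Liu, Shimizu, Ueda and Oshikawa \cite{LSUO} used boundary conformal perturbation theory. In the free Potts chain they obtained an $N^{-9/5}$ term, with a coupling taken from Reinicke's numerical estimate \cite{Rei}. From their data they conjectured that the $N^{-2}$ term vanishes exactly, and they observed that the next one seems to be $N^{-13/5}$.

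In this paper we determine the corrections for every $m>1$ and every fixed $j$. For the rescaled energy we prove a complete expansion which begins as
\begin{equation}
N(\hat E_j-Ne_\infty-f_\infty)=\chi_j-\frac{\chi_j}{2N}\Big(1-\cot\frac{\pi m}4\Big)+\frac{A_j}{N^{4/m}}+\cdots .
\end{equation}
The amplitude $A_j$ is a product of Gamma functions times a sum of $2j+1$ rational terms. The precise statement is the Theorem of Section 5.

We use a nonlinear integral equation of the kind introduced in \cite{KBP,DdV}. Its limit at the edge of the root distribution is solved by an anharmonic oscillator, as discovered in \cite{DT,BLZ2}. We prove that this solution is nondegenerate, perturb it into the ground state of the finite chain, and evaluate the two moments which enter $A_j$.

\section{The chain and its Bethe equations}

Throughout we put
\[
\gamma=\frac\pi{m+1},\qquad \alpha=\frac1m,\qquad \beta=\frac2{m+1},\qquad \nu=2j-\alpha,\qquad M=\frac N2-j,
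\]
where $2j$ and $M$ are nonnegative integers. The Hamiltonian is $H=\sum_{i=1}^{N-1}e_i$, with
\[
e_i^2=2\cos\gamma\;e_i,\qquad e_ie_{i\pm1}e_i=e_i,\qquad [e_i,e_k]=0\quad(|i-k|>1).
\]
It acts on the module $W_j$ of link diagrams with $2j$ through lines. Its off-diagonal entries there are nonnegative and independent of $\gamma$. They form an irreducible matrix, because $W_j$ is simple for generic $\gamma$. By the Perron-Frobenius theorem, the largest eigenvalue $E_j$ is simple and hence analytic in $\gamma$. As in \cite{Bec}, we call it the ground state energy.

For integer $m$ and $2j<m$, the path space of type-II highest weights is the quotient of $W_j$ by the radical of its invariant form \cite{PS,RSA}. This form has nonnegative entries and a positive diagonal, so the Perron vector survives in the quotient. Thus $E_j$ is the level studied in \cite{Bec}. We set
\begin{equation}
\hat E=\frac E{\pi(m+1)\sin\gamma}.
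\end{equation}
(The additional factor 2 in \cite{Bec} belongs to the Pauli matrix form of $H$, whose couplings are twice as large.)

\subsection{The ground state solution}

In the spin representation, $e_i$ kills parallel spins and acts as $\left(\begin{smallmatrix}q&1\\1&q^{-1}\end{smallmatrix}\right)$ on $(\uparrow\downarrow,\downarrow\uparrow)$. The characteristic polynomial of $H$ with $M$ down spins is the product of those on $W_j,W_{j+1},\dots,W_{N/2}$ \cite{PS}. Let $\phi_a(\lambda)=2\arctan(\cot a\tanh\lambda)$ and $x=(m+1)\lambda$. Given $0<\lambda_1<\dots<\lambda_M$, define
\begin{equation}\label{count}
2\pi n(x)=2N\phi_{\gamma/2}(\lambda)+\phi_\gamma(2\lambda)-\sum_{l=1}^M\big[\phi_\gamma(\lambda-\lambda_l)+\phi_\gamma(\lambda+\lambda_l)\big].
\end{equation}
We speak of a \emph{solution} if $n(x_l)=l$ for $l=1,\dots,M$. We call it \emph{regular} if also $n'(x_l)>0$ for all $l$.

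We recall the coordinate Bethe Ansatz \cite{ABBBQ}. For a solution put $k_l=\phi_{\gamma/2}(\lambda_l)$ and $s(k,k')=1+2\cos\gamma\,e^{ik}+e^{i(k+k')}$. With down spins at $n_1<\dots<n_M$, let
\[
\Psi=\sum\pm\prod_a(1+qe^{-ik_a})e^{ik_an_a}\prod_{a<b}e^{-ik_b}s(k_a,k_b)s(-k_a,k_b).
\]
The sum is alternating over permutations and sign changes of the momenta. Then $H\Psi=E\Psi$ with $E=\sin\gamma\sum_l\phi'_{\gamma/2}(\lambda_l)$.

Let $2\pi K_1(x)$ and $2\pi K(x)$ be the $x$-derivatives of $\phi_{\gamma/2}$ and $\phi_\gamma$. With $\tilde f(\kappa)=\int e^{-\kappa x}f(x)\,dx$ we have
\begin{equation}
\tilde K_1=\frac{\sin(m\pi\kappa/2)}{\sin((m+1)\pi\kappa/2)},\qquad
\tilde K=\frac{\sin((m-1)\pi\kappa/2)}{\sin((m+1)\pi\kappa/2)}.
\end{equation}
In particular $K$ is a strictly positive definite kernel for $m>1$, and it vanishes at $m=1$.

\begin{lemma}\label{ground}
(a) Let $j>0$. If a regular solution depends continuously on $m\in[1,m_0]$, its energy is $E_j$.
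(b) Let $j=0$ and $m>1$. There is exactly one solution, and its energy is $E_0$ or $E_1$.
\end{lemma}

\begin{proof}
(a) We use continuation in the anisotropy, as in \cite{YY}. At a regular solution the Jacobian
\[
n'(x_k)\delta_{kl}+K(x_k-x_l)-K(x_k+x_l)
\]
is positive definite, so $E$ is analytic in $m$. As $m\to1$, $k_l\to\pi l/N$. The vector $\Psi$ then tends to a nonzero multiple of the Slater determinant of the independent functions $\sin k_ln+i\sin k_l(n-1)$. Hence $E$ is an eigenvalue for $m$ near 1.

At $m=1$ the chain is free, with one-particle levels $0$ and $2\cos(\pi l/N)$, $1\le l<N$. The limit of $E$ is therefore the largest level with $M$ down spins. For $j>0$ this level is simple and does not occur with $M-1$ down spins, so it belongs to $W_j$. Thus $E=E_j$ near $m=1$, and everywhere by analyticity.

(b) Write the equations as
\[
2N\phi_{\gamma/2}(\lambda_k)=2\pi k+\sum_{l\ne k}\big[\phi_\gamma(\lambda_k-\lambda_l)+\phi_\gamma(\lambda_k+\lambda_l)\big].
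\]
For $0\le\lambda_1\le\dots\le\lambda_M$, the right side lies in $[2\pi,\,2N(\pi-\gamma)-2(\pi-2\gamma)]$. It increases by at least $\pi$ from $k$ to $k+1$. Since $\phi_{\gamma/2}(\infty)=\pi-\gamma$, Brouwer's theorem gives a solution.

For any solution we make a partial fraction decomposition, following \cite{PrS}. Put
\[
Q(\lambda)=\prod_l\sinh(\lambda-\lambda_l)\sinh(\lambda+\lambda_l),\qquad
r(\lambda)=\frac{\sinh2\lambda\,\sinh^{2N}\lambda}{Q(\lambda+i\gamma/2)\,Q(\lambda-i\gamma/2)} .
\]
For real $\lambda$, the function $t(\lambda)=r(\lambda+i\gamma/2)+r(\lambda-i\gamma/2)$ is $\sin\pi n(x)/Q(\lambda)$ times a factor without zeros. So $t$ has no pole at $\lambda_l$, and the residues of $r$ at $\lambda_l\pm i\gamma/2$ are opposite and imaginary. Moreover $r$ is odd and $i\pi$-periodic, and $r-\sinh2\lambda$ is bounded at infinity because $2M=N$. By Liouville's theorem there are real $c_l$ such that
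\[
2i\,r(\lambda)=P(\lambda+i\gamma/2)-P(\lambda-i\gamma/2),\qquad
P=\frac{\cosh2\lambda}{\sin\gamma}+\sum_l\frac{c_l}{\cosh2\lambda-\cosh2\lambda_l}.
\]

Consider the half strip $\Re\lambda>0$, $\gamma/2<\Im\lambda<\pi/2$. The harmonic function $\Im P$ is positive on its lower side and zero on the other two. Its lower limit at infinity is nonnegative. It is therefore positive inside, and $t(\lambda)=\Im P(\lambda+i\gamma)>0$ for $\lambda>0$. So on $x>0$ the function $n$ is an integer only at the roots, where $n'\neq0$. In particular the solution is regular.

Put $x_{-l}=-x_l$, $x_0=0$, and let $\mathcal N(x)$ count the $x_l<x$. We have just shown that $\mathcal N(x)$ is a fixed nondecreasing function of $n(x)$. For two solutions, the differences therefore satisfy $\delta n\,\delta\mathcal N\ge0$. They also satisfy $\delta n=-K*\delta\mathcal N$, so the positivity of $K$ forces $\delta\mathcal N=0$.

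The unique solution is thus analytic in $m>1$, and we conclude as in (a). The only change is that the largest level at $m=1$ is now double, with one copy in $W_0$ and one in $W_1$.
\end{proof}

\subsection{The counting function}

Let $\Delta=\sum_{|l|\le M}\delta_{x_l}-n'(x)\,dx$. By Fourier transformation, the derivative of Eq.~\eqref{count} is equivalent to
\begin{equation}\label{lin}
n'=2N\sigma+b-G*\Delta,\qquad \sigma(x)=\frac1{2\pi\cosh x},
\end{equation}
where
\begin{align}
\tilde G&=\frac{\tilde K}{1+\tilde K}=\frac12\Big[1-\tan\frac{\pi\kappa}2\cot\frac{m\pi\kappa}2\Big],\label{G}\\
\tilde b&=\frac{\tilde K(\kappa)+\tilde K(\kappa/2)}{1+\tilde K(\kappa)}=\frac12\Big[1+\sec\frac{\pi\kappa}2-\tan\frac{\pi\kappa}2\cot\frac{m\pi\kappa}4\Big].\label{b}
\end{align}
Since $\hat E=2\sum_{l\ge1}K_1(x_l)$ and $K_1-G*K_1=\sigma$, we get
\begin{equation}\label{energy}
\hat E=Ne_\infty+f_\infty+\int\sigma\,d\Delta,\qquad e_\infty=2\int K_1\sigma,\qquad f_\infty=\int K_1b-K_1(0).
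\end{equation}

The even functions $G$ and $b$ are holomorphic and exponentially decaying for $|\Im x|<\pi$ and $|\Im x|<\pi/2$ respectively. We have $G\ge0$, because $G$ is the convolution of $\sigma$ with a nonnegative multiple of $1/(\cosh2\alpha x-\cos\pi\alpha)$. We write $\bar G,\bar b$ for the primitives which vanish at $-\infty$, and note that
\begin{equation}\label{g0}
\bar G(x)+\bar G(-x)=\bar b(0)=G_0:=\frac{m-1}{2m}.
\end{equation}

\section{Oscillator representation}

We now construct the limit of the counting function near the largest root. We let $m$ range over $[1,m_0]$ if $j>0$, and over a compact subinterval of $(1,m_0]$ if $j=0$. Thus $\nu>-1$. We put $\eta=1/(2m_0+2)$. Except where $m$ is assumed irrational, the constructions of Sections 3 and 4 are continuous in $m$ and their estimates are uniform.

\subsection{The spectral determinant}

Consider the equation of \cite{DT,BLZ2} in the form
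\begin{equation}\label{ode}
(\xi\partial_\xi)^2y=(\nu^2+\varepsilon\xi^2+\xi^{2+2\alpha})\,y,\qquad W[f,g]=\xi(fg'-f'g).
\end{equation}
It has Frobenius solutions $\psi_\pm=\xi^{\pm\nu}(1+\cdots)$, which are convergent series in $\varepsilon\xi^2$ and $\xi^{2+2\alpha}$. We shall use $\psi_-$ only for irrational $m$, when its series has no resonance.

We need the following standard consequences of the Liouville-Green theorem (\cite[Ch.~6]{Olv}; see \cite{DM} for this equation). For $|\arg\varepsilon|<\pi$ there is a unique solution with
\begin{equation}\label{wkb}
y(\xi,\varepsilon)\sim\xi^{-(1+\alpha)/2}\exp\Big(-\int_0^\xi\sqrt{\varepsilon+s^{2\alpha}}\,ds\Big),\qquad \xi\to+\infty .
\end{equation}
This relation may be differentiated, and it continues along large arcs to $|\arg\xi|<\frac32(\pi-\gamma)$. Fix an integer $p>m_0+1$. Let $T_p$ be the Taylor polynomial in $\varepsilon$ of the square root, of degree $p$, and put
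\[
\Xi(\varepsilon)=\int_0^1\sqrt{\varepsilon+s^{2\alpha}}\,ds+\int_1^\infty\big(\sqrt{\varepsilon+s^{2\alpha}}-T_p\big)\,ds .
\]
Then $e^\Xi y$ is entire in $\varepsilon$. Its order is at most $p$: the asymptotic form applies for $\xi^{2\alpha}\ge 2|\varepsilon|+1$, and Gronwall's inequality applies below that point. We have $\Xi(\varepsilon)-\Xi(0)=O(|\varepsilon|^{1/2})$ as $\varepsilon\to0$. By scaling, $\Xi^{(p+1)}$ is a constant times a power of $\varepsilon$.

Let $D_\pm=W[y,\psi_\pm]$. By Green's identity the zeros of $e^\Xi D_+$ are real. At a zero, where $\psi_+=Ce^\Xi y$, the same identity gives
\[
\partial_\varepsilon(e^\Xi D_+)=C\int_0^\infty(e^\Xi y)^2\,\xi\,d\xi .
\]
So the zeros are simple, and the sign of $C$ alternates from one to the next. For $\varepsilon\ge0$ the series $\psi_+$ has nonnegative coefficients and cannot decay. The zeros are therefore $-\cE_1>-\cE_2>\cdots$, with $\cE_1>0$.

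For large $\varepsilon$ put $r=\sqrt\varepsilon\,\xi$, $g=\varepsilon^{-1-\alpha}$ and $f=1+gr^{2\alpha}$. Then
\begin{equation}\label{scaled}
(r\partial_r)^2y=(\nu^2+r^2f)\,y,\qquad y=(r^2f)^{-1/4}\,e^{-\int_0^r\sqrt f}\,\big(1+O(1/r)\big)\quad(r\ge1).
\end{equation}
The estimate is uniform for $|g|\le1$ in closed subsectors of $|\arg g|<\pi$. Indeed $\Re\sqrt f$ and $|f|/(1+|g|r^{2\alpha})$ are bounded below there, so the Liouville-Green error integral is $O(1/r)$. It follows that $y$ tends to the Bessel function $\sqrt{2/\pi}\,\mathrm K_\nu(r)$ as $g\to0$. Hence
\begin{equation}\label{F}
D_\pm=\sqrt{2/\pi}\;2^{\pm\nu}\,\Gamma(1\pm\nu)\,\varepsilon^{\mp\nu/2}F_\pm(g),\qquad F_\pm(g)\to1\quad(g\to0).
\end{equation}

We introduce a rapidity $\theta$ by
\begin{equation}\label{mu}
\varepsilon=(e^\theta/\mu)^\beta,\qquad g=(\mu e^{-\theta})^{2\alpha},\qquad
\mu=\frac1\pi\int_0^1\sqrt{1-s^{2\alpha}}\,ds=\frac{\Gamma(1+\frac m2)}{2\sqrt\pi\,\Gamma(\frac32+\frac m2)},
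\end{equation}
and define $\theta_n$ by $\cE_n=(e^{\theta_n}/\mu)^\beta$. The function $\ell(\theta)=\ln F_+$, with $\ell(+\infty)=0$, is holomorphic for $|\Im\theta|<m\pi/2$. Our candidate for the edge counting function is
\begin{equation}\label{z0}
z_0(\theta)=e^\theta-\frac\nu2-\frac1{2\pi i}\Big[\ell\big(\theta+\tfrac{i\pi(m-1)}2\big)-\ell\big(\theta-\tfrac{i\pi(m-1)}2\big)\Big].
\end{equation}
At $-\infty$ we have $\ell=\frac12\nu\beta\theta+\text{const}+O(e^{\beta\theta/2})$. So in closed substrips of $|\Im\theta|<\pi/2$,
\begin{equation}\label{ends}
z_0=e^\theta-\frac\nu2+o(1)\ \text{ at }+\infty,\qquad z_0=z_-+O(e^{2\eta\theta})\ \text{ at }-\infty,\qquad z_-=\frac{1-2mj}{m+1}.
\end{equation}

\subsection{The edge equation}

\begin{lemma}\label{mono}
We have $z_0'(\theta_n)>0$ and $z_0(\theta_n)=n-\frac12+k$, with an integer $k$ independent of $n$.
\end{lemma}

\begin{proof}
Take $\theta$ real, $\cE=(e^\theta/\mu)^\beta$, and $\varepsilon=-\cE$ in Eq.~\eqref{ode}. With $\omega=e^{i(\pi-\gamma)}$, the function
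\[
y_1(\xi)=-i\,e^{-i\pi e^\theta}\,y\big(\omega^{-1}\xi,\;e^{i(\pi-2\gamma)}\cE\big)
\]
is a solution. By Eq.~\eqref{wkb}, $y_1\sim\xi^{-(1+\alpha)/2}\exp\int_{\xi_0}^\xi\sqrt{s^{2\alpha}-\cE}\,ds$ for $0\le\arg\xi\le\pi-\gamma$, where $\xi_0$ is the positive turning point. Let $y_0$ be the real decaying solution with the opposite sign in the exponent.

Then $W[y_0,y_1]=2$. On the positive axis it follows that $\Im y_1=-\frac12Jy_0$, where $J=\Im(\bar y_1\,\xi y_1')$ is constant. By Eqs.~\eqref{F} and \eqref{z0},
\[
W[y_1,\psi_+]=-ie^{-i\pi e^\theta}\omega^\nu D_+\big(e^{i(\pi-2\gamma)}\cE\big)=w\,e^{-i\pi(z_0+1/2)},\qquad w>0 .
\]
The imaginary part of this identity is
\begin{equation}\label{cos}
2w\cos\pi z_0=J\;W[y_0,\psi_+].
\end{equation}
We claim that $J>0$ for $\cE\ge\cE_1$.

Suppose $j>0$, so that $\nu\ge0$. For $\cE\ge\cE_1$ the potential $V=\nu^2-\cE\xi^2+\xi^{2+2\alpha}$ has a negative minimum, since an eigenfunction exists at $\cE_1$. From this minimum follow the curve
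\[
\xi=\rho e^{i\vartheta},\qquad \rho^{2\alpha}=\cE\,\frac{\sin2\vartheta}{\sin(2+2\alpha)\vartheta},\qquad 0\le\vartheta<\frac{\pi-\gamma}2 .
\]
On it $V=\nu^2-\cE\rho^2\sin2\alpha\vartheta/\sin(2+2\alpha)\vartheta$ is real and decreasing. Therefore
\[
\frac d{d\vartheta}\Im(\bar y_1\,\xi y_1')=V|y_1|^2-|\xi y_1'|^2\le0 .
\]
At the far end $\xi y_1'/y_1\sim\xi^{1+\alpha}$ has argument close to $\pi/2$. So $\Im(\bar y_1\xi y_1')$ is positive there, and hence $J>0$.

Suppose $j=0$. Put $u=\xi^{2\alpha}$ and $Y=\xi^\alpha y_1$. Then $4\alpha^2Y_{uu}=u^{m-2}(u-\cE)Y$. Since $m>1$, both $Y$ and $Y_u$ extend continuously to $u=0$. On the ray $\arg u=\pi\alpha$ the function $Y$ decays. Integrating by parts along this ray gives
\[
J=2\alpha\Im(\bar YY_u)(0)=2\alpha\sin\pi\alpha\int\Big(|Y_u|^2+\frac\cE{4\alpha^2}|u|^{m-2}|Y|^2\Big)|du|>0 .
\]

By Eq.~\eqref{cos}, $\cos\pi z_0$ vanishes on $[\theta_1,\infty)$ only at the $\theta_n$, and it does so simply. At these points $\psi_+=Cy_0$ and $w\sin\pi z_0=2C$, whose sign alternates. So $z_0$ crosses successive half-odd integers in a fixed direction. The direction is upward because $z_0\to+\infty$.
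\end{proof}

Fix a large $n_0$, and let $\theta_*\in(\theta_{n_0},\theta_{n_0+1})$ be the point where $z_0=n_0+k$. Let $C_\pm$ run vertically from $\theta_*$ to $\theta_*\pm i/2$ and then horizontally to $+\infty$. For holomorphic $f$ define
\begin{equation}\label{bracket}
\br f=\sum_{n\le n_0}f(\theta_n)-\int_{-\infty}^{\theta_*}f\,dz_0-\sum_\pm\int_{C_\pm}\frac{f\,dz_0}{1+e^{\mp2\pi iz_0}},\qquad \zeta(\kappa)=\br{e^{\kappa\theta}} .
\end{equation}
Between the contours $|\arg z_0'|<1$, so the only poles there are the $\theta_n$. For rapidly decaying $f$ the residue theorem gives
\[
\br f=\sum_nf(\theta_n)-\int_{-\infty}^\infty f\,dz_0 .
\]
The weights on $C_\pm$ decay doubly exponentially, so $\br f$ also exists when $f$ grows exponentially at $+\infty$. When two variables appear, the bracket acts on $t$.

We write $\cL f(\kappa)$ for the sum of $\int_{-\infty}^0e^{-\kappa\theta}f\,d\theta$ and $\int_0^\infty e^{-\kappa\theta}f\,d\theta$, each continued analytically from its half plane of convergence. This transform kills exponential polynomials. It agrees with $\tilde f$ wherever the latter converges.

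\begin{lemma}\label{edge}
We have $k=0$, $\zeta(1)=\chi_j$, and
\begin{equation}\label{nlie}
z_0(\theta)=z_-+e^\theta-\br{\bar G(\theta-t)} .
\end{equation}
Moreover $U(\theta)=\ell(\theta+i\pi/2)+\ell(\theta-i\pi/2)$ satisfies, for $m>1$,
\begin{equation}\label{LU}
\cL U(\kappa)=\frac{\pi\,\zeta(-\kappa)}{\kappa\sin(m\pi\kappa/2)} .
\end{equation}
\end{lemma}

\begin{proof}
By Hadamard's theorem, $\ell$ is an exponential polynomial plus $\sum_nL_p(e^{\beta(\theta-\theta_n)})$. Here $L_p(w)$ is $\ln(1+w)$ minus its Taylor polynomial of degree $p$. In particular, the transforms over the negative half line and the function $\zeta$ are meromorphic in $\kappa$.

Put $Z(\kappa)=\sum_ne^{-\kappa\theta_n}$, which converges for $\Re\kappa>1$. For $p\beta<\Re\kappa<(p+1)\beta$, termwise integration gives
\[
\cL[\ell(\cdot+is)]=\frac{\pi e^{i\kappa s}Z(\kappa)}{\kappa\sin(\pi\kappa/\beta)},\qquad |s|<\frac{m\pi}2 .
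\]
Hence $\kappa\cL z_0=-\tilde KZ$. The residue theorem, applied to the right of $\theta_*$, gives
\[
\zeta(-\kappa)=Z-\kappa\cL z_0=(1+\tilde K)Z .
\]
Eliminating $Z$ yields Eq.~\eqref{LU}, and also $\cL z_0=-\tilde G(\kappa)\zeta(-\kappa)/\kappa$. For $0<\Re\kappa<2\eta$, the two sides of the last identity are the ordinary transforms of $z_0-z_--e^\theta$ and $-\br{\bar G(\theta-t)}$. This proves Eq.~\eqref{nlie}.

Taking $z_0$ as the integration variable in Eq.~\eqref{bracket}, we find $\br1=z_--k$. As $\theta\to+\infty$, Eq.~\eqref{nlie} gives $-\nu/2=z_--G_0(z_--k)$, that is, $G_0k=0$. So $k=0$ for $m>1$, and by continuity for $m=1$.

The same change of variable gives $\br{z_0}=\frac12z_-^2+\frac1{24}$. We apply the bracket to Eq.~\eqref{nlie} and symmetrize the double bracket with Eq.~\eqref{g0}. The result is
\[
\zeta(1)=\frac1{24}-\frac12(1-G_0)z_-^2=\frac1{24}-\frac{(2mj-1)^2}{4m(m+1)}=\chi_j.\qedhere
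\]
\end{proof}

\subsection{Two nonlocal moments}

Up to normalization, $\zeta(2\alpha)$ and $\zeta(4\alpha)$ are eigenvalues of the first two dual nonlocal charges of \cite{BLZ1}. The combination that we need reduces to a finite sum, because $\nu+\alpha=2j$ is an integer. Let $(x)_k=x(x+1)\cdots(x+k-1)$, and define
\begin{align}
A_0&=-\frac{\tan2\pi\alpha\,\sin3\pi\alpha}{4\pi^{3/2}}\;
\frac{\Gamma(1+\alpha)\,\Gamma(1+2\alpha)\,\Gamma(2+3\alpha)}{(1+2\alpha)\,\Gamma(\frac32+2\alpha)}
\left[\frac{\sqrt\pi\,\Gamma(1+\frac m2)}{4\,\Gamma(\frac32+\frac m2)}\right]^{4\alpha},\label{A0}\\
A_j&=A_0\,\frac{(1+\alpha)_{2j}}{(-3\alpha)_{2j}}\sum_{k=0}^{2j}\frac{1+3\alpha-2k}{1+3\alpha}\;
\frac{(-\frac12-2\alpha)_k\,(-\alpha)_k\,(-2j)_k\,(2j-2\alpha)_k}{(\frac12-\alpha)_k\,(-2\alpha)_k\,(-2j-\alpha)_k\,(2j-3\alpha)_k}.\label{Aj}
\end{align}
At $m=3$ the last expression is understood as a limit.

\begin{lemma}\label{amp}
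For $m>2$, $m\ne4$,
\begin{equation}\label{comb}
\frac1{2\pi}\Big(\frac\pi2\Big)^{4\alpha}\big[\tan\pi\alpha\;\zeta(2\alpha)^2-\tan2\pi\alpha\;\zeta(4\alpha)\big]=A_j .
\end{equation}
\end{lemma}

\begin{proof}
By continuity we may take $m$ irrational. We first expand $S=F_+/F_-$ in $g$. We use the variable $r$ of Eq.~\eqref{scaled}, and change normalizations so that $\psi_\pm\sim r^{\pm\nu}$ and $y=\mathrm K_\nu$ at $g=0$. Then
\[
y=2^{\nu-1}\Gamma(\nu)F_+\psi_-+2^{-\nu-1}\Gamma(-\nu)F_-\psi_+ .
\]
Let $\cM(s)=\int_0^\infty r^{2s-1}y^2\,dr$, continued in $s$ by integrating the Frobenius series term by term on $(0,1)$. Its poles lie among the points $s_0-k-l(1+\alpha)$, with $s_0\in\{0,\pm\nu\}$ and integers $k,l\ge0$. Away from these points, Eq.~\eqref{scaled} shows that as $g\to0$
\[
\cM(s)\to\cM_0(s)=\frac{\sqrt\pi\,\Gamma(s)\Gamma(s+\nu)\Gamma(s-\nu)}{4\,\Gamma(s+\frac12)} .
\]

We have $r\partial_rW[y,\partial_gy]=r^{2+2\alpha}y^2$. So $-\cM(1+\alpha)$ is the constant term in the series of $W[y,\partial_gy]$ at $r=0$. Terms containing $\partial_g\psi_\pm$ do not contribute to it, since $\alpha$ is irrational. With $\varrho=\cM/\cM_0$ this gives
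\begin{equation}\label{dS}
\frac{dS}{dg}=S_1\,\frac{\varrho(1+\alpha)}{F_-^2},\qquad S_1=-\frac2\pi\sin\pi\nu\;\cM_0(1+\alpha).
\end{equation}

If $y''=Vy$, then $(y^2)'''=4V(y^2)'+2V'y^2$. Taking the prime to mean $r\partial_r$, we obtain the hypervirial relation
\[
2s(s^2-\nu^2)\cM(s)=(2s+1)\cM(s+1)+g\,(2s+1+\alpha)\cM(s+1+\alpha).
\]
We use it at the $2j+1$ points $s=-\nu,-\nu+1,\dots,\alpha$. There it reads
\[
\varrho(s+1)=\varrho(s)-g\,\tau(s)+o(g),\qquad \tau(s)=\frac{(2s+1+\alpha)\,\cM_0(s+1+\alpha)}{(2s+1)\,\cM_0(s+1)} .
\]
The starting value is a ratio of residues, $\varrho(-\nu)=F_-^2$. Inserting the result in Eq.~\eqref{dS} and integrating along a ray, we find
\begin{equation}\label{S2}
S=1+S_1g+S_2g^2+o(g^2),\qquad S_2=-\frac{S_1}2\sum_{k=0}^{2j}\tau(\alpha-k).
\end{equation}

Next we use the quantum Wronskian \cite{BLZ1,BLZ2}. Return to Eq.~\eqref{ode} and take $\varepsilon>0$. The functions $y(\xi,e^{i\gamma}\varepsilon)$ and $y(\omega^{-1}\xi,e^{-i\gamma}\varepsilon)$ solve the same equation. There is no turning point in $0\le\arg\xi\le\pi-\gamma$, so their exponents in Eq.~\eqref{wkb} are opposite and their Wronskian is $2i$. Expanding both in $\psi_\pm$ and using Eq.~\eqref{F}, we get
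\[
\Im\big[e^{i\pi\nu}F_+(ge^{i\pi\alpha})F_-(ge^{-i\pi\alpha})\big]=\sin\pi\nu .
\]
Since $\nu=2j-\alpha$, this says
\[
e^{-U}=\frac1{\sin\pi\alpha}\Im\frac{e^{i\pi\alpha}}{S(ge^{i\pi\alpha})}
=1-2\cos\pi\alpha\,S_1g+\frac{\sin3\pi\alpha}{\sin\pi\alpha}(S_1^2-S_2)g^2+o(g^2).
\]

Thus $U=U_1e^{-2\alpha\theta}+U_2e^{-4\alpha\theta}+o(e^{-4\alpha\theta})$ at $+\infty$. It follows that $\cL U$ has residue $U_1$ at $-2\alpha$, and that $(\kappa+4\alpha)\cL U\to U_2$ as $\kappa\downarrow-4\alpha$. Comparison with Eq.~\eqref{LU} gives $\zeta(2\alpha)=U_1$ and $\zeta(4\alpha)=-2U_2$. Explicitly,
\[
\zeta(2\alpha)=2\mu^{2\alpha}\cos\pi\alpha\;S_1,\qquad
\zeta(4\alpha)=2\mu^{4\alpha}\Big[\cos2\pi\alpha\;S_1^2-\frac{\sin3\pi\alpha}{\sin\pi\alpha}S_2\Big].
\]
On the left side of Eq.~\eqref{comb} the terms in $S_1^2$ cancel, leaving
\[
\frac1\pi\Big(\frac{\pi\mu}2\Big)^{4\alpha}\,\frac{\tan2\pi\alpha\,\sin3\pi\alpha}{\sin\pi\alpha}\;S_2 .
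\]
Finally, the identity $\Gamma(x-k)=(-1)^k\Gamma(x)/(1-x)_k$ shows that $\tau(\alpha-k)/\tau(\alpha)$ is the $k$-th term of the sum in Eq.~\eqref{Aj}. It also gives
\[
S_1\tau(\alpha)=\frac{\sin\pi\alpha}{2\sqrt\pi}\;\frac{\Gamma(1+\alpha)\Gamma(1+2\alpha)\Gamma(2+3\alpha)}{(1+2\alpha)\Gamma(\frac32+2\alpha)}\;\frac{(1+\alpha)_{2j}}{(-3\alpha)_{2j}}.\qedhere
\]
\end{proof}

\section{From the edge to the finite chain}

Let $\cB_d$, for $d\ge\eta$, be the Banach space of functions holomorphic in $|\Im\theta|<1$ and bounded by a multiple of $e^{\eta\Re\theta}+e^{d\Re\theta}$. Put $\cB=\cB_\eta$. Define
\[
\Lambda[f]=\sum_{n\le n_0}\frac{f(\theta_n)}{z_0'(\theta_n)}-\int_{-\infty}^{\theta_*}f\,dt-\sum_\pm\int_{C_\pm}\frac{f\,dt}{1+e^{\mp2\pi iz_0}},
\]
so that $\br f=\Lambda[fz_0']$. In Eq.~\eqref{bracket}, replace $z_0$ by $z=z_0+v$, and each $\theta_n$ by the nearby root of $z=n-\frac12$. An integration by parts, in which the terms at $\theta_*$ cancel, shows that the first variation of $\br f$ is $-\Lambda[f'v]$. The linearization of Eq.~\eqref{nlie} is therefore
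\begin{equation}\label{J}
(\cJ v)(\theta)=v(\theta)+\Lambda[G(\theta-t)v(t)] .
\end{equation}
Differentiating Eq.~\eqref{nlie} gives $\cJ z_0'=e^\theta$.

\begin{lemma}\label{inv}
The operator $\cJ$ is invertible on every $\cB_d$.
\end{lemma}

\begin{proof}
Since $\cJ-1$ maps $\cB_d$ boundedly into $\cB$, it suffices to treat $\cB$. Consider $v\mapsto\int_{-\infty}^{\theta_*}G(\theta-t)v(t)\,dt$. On the half line $\theta\le\theta_*$, with the norm $\sup e^{-\eta\theta}|v|$, this map has norm at most $\tilde G(\eta)<\frac12$. So one minus this map is invertible there. It is then invertible on $\cB$, because the equation itself extends the solution to the strip. The rest of $\cJ$ is a norm convergent sum and integral of rank one operators. Hence $\cJ$ is Fredholm of index zero.

Let $\cJ v=0$. By Eq.~\eqref{J}, $v$ decays exponentially at both ends. The residue theorem then gives
\[
v=G*v-\sum_np_nG(\cdot-\theta_n),\qquad p_n=v(\theta_n)/z_0'(\theta_n),
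\]
with a summable sequence $p_n$. By Fourier transformation, $v=-\sum_np_nK(\cdot-\theta_n)$. Therefore
\[
\sum_nz_0'(\theta_n)|p_n|^2=-\sum_{n,l}\bar p_np_l\,K(\theta_n-\theta_l)\le0 .
\]
Lemma~\ref{mono} forces $p_n=0$ for all $n$, so $v=0$.
\end{proof}

We now restore the size dependence. Put
\[
R=\ln\frac{2N}\pi,\qquad s_N(\theta)=e^R\arctan e^{\theta-R}-e^\theta+\bar b(\theta-R).
\]
Then $e^\theta+s_N'(\theta)=(2N\sigma+b)(R-\theta)$, and $s_N=O(N^{-\eta})$ in $\cB_3$. Let $\br f_z^R$ be the expression \eqref{bracket} formed with $z$ and its first $n_0$ roots, with the contours stopped at $R\pm i/2$. We consider the equation
\begin{equation}\label{finite}
z(\theta)=z_-+e^\theta+s_N(\theta)-\br{\bar G(\theta-t)+\bar G(\theta+t-2R)}_z^R .
\end{equation}

\begin{lemma}\label{exist}
For large $N$, Eq.~\eqref{finite} has a solution $z=z_0+s_N+v_N$ with $v_N=O(N^{-\eta})$ in $\cB$. It is continuous in $m$. The function $n(x)=M+\frac12-z(R-x)$ is the counting function of a regular solution, whose energy satisfies
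\begin{equation}\label{exact}
N(\hat E-Ne_\infty-f_\infty)=\Big\langle\frac{e^t}{1+e^{2(t-R)}}\Big\rangle_z^R .
\end{equation}
\end{lemma}

\begin{proof}
Consider $z=z_0+us_N+v$, with $0\le u\le1$ and $v$ in a small ball of $\cB$. For $\Re t\le R$ and $|\Im t|\le\frac12$,
\[
z'(t)=(1-u)e^t+\frac{ue^t}{1+e^{2(t-R)}}+O(e^{\eta\Re t}).
\]
If $n_0$ was chosen large enough, this gives
\begin{equation}\label{slope}
\Re z'(t)\ge\tfrac14e^{\Re t}\qquad(\theta_*\le\Re t\le R,\ \ |\Im t|\le\tfrac12).
\end{equation}
For large $N$, $z$ is close to $z_0$ on any given compact set. Hence its first $n_0$ roots are simple and depend holomorphically on $v$. Also, for some constants $C,c'>0$,
\begin{equation}\label{weight}
|1+e^{\mp2\pi iz(t)}|^{-1}\le C\exp(-c'e^{\Re t})\qquad(t\in C_\pm,\ \Re t\le R).
\end{equation}

Subtracting Eq.~\eqref{nlie}, we write Eq.~\eqref{finite} as $\Phi_N(v)=0$, where
\[
\Phi_N(v)=v+\br{\bar G(\theta-t)+\bar G(\theta+t-2R)}^R_{z_0+s_N+v}-\br{\bar G(\theta-t)} .
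\]
We have $|\bar G(x)|\le C\min(1,e^{2\eta\Re x})$. Together with Eq.~\eqref{weight}, this shows that $\Phi_N$ is a bounded holomorphic map from the ball to $\cB$. The same bounds show that three operations each change it by $O(N^{-\eta})$: removing the reflected kernel, removing $s_N$ (differentiate in $u$), and extending the contours to infinity. The resulting limit map vanishes at $0$ and has derivative $\cJ$ there.

By Cauchy's estimates, $v\mapsto v-\cJ^{-1}\Phi_N(v)$ is a contraction of a smaller ball for large $N$. This holds uniformly in $m$, since $\cJ$ is norm continuous in $m$ on a compact interval. The fixed point $v_N$ is $O(N^{-\eta})$ and continuous in $m$. By uniqueness it is real on the real axis.

Eq.~\eqref{finite} implies $z'(2R-\theta)=z'(\theta)$. So $z(R+i/2)=z(R)+iY$ with $Y$ real, and $Y\ge e^R/8$ by Eq.~\eqref{slope}. Direct integration gives
\[
\br1_z^R=z_--\frac1\pi\arg\big(1+e^{2\pi iz(R+i/2)}\big).
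\]
At $\theta=R$, Eq.~\eqref{finite} reads $z(R)=z_-+N/2+G_0-G_0\br1_z^R$. We have $(1-G_0)z_-+G_0=\frac12-j$. So $\delta=z(R)-M-\frac12$ obeys
\[
\delta=\frac{G_0}\pi\arg\big(1-e^{-2\pi Y}e^{2\pi i\delta}\big).
\]
Hence $|\delta|\le Ce^{-2\pi Y}|\delta|$, and $\delta=0$.

It follows that $n$ is odd. Take the first $n_0$ roots of $z$, together with the solutions of $z\in\mathbb Z+\frac12$ in $(\theta_*,R)$. Through $x=R-\theta$ they give points $0<x_1<\dots<x_M$ with $n(x_l)=l$ and $n'(x_l)>0$. Form $\Delta$ with these points. Apply the residue theorem to the rectangle $\theta_*\le\Re t\le2R-\theta_*$, $|\Im t|\le\frac12$, where $\Re z'>0$. With the reflection symmetry it gives
\[
\int f\,d\Delta=\br{f(R-t)+f(t-R)}_z^R .
\]
The derivative of Eq.~\eqref{finite} is thus Eq.~\eqref{lin}. As $n(0)=0$, Eq.~\eqref{count} holds. Taking $f=\sigma$ and using Eq.~\eqref{energy}, we obtain Eq.~\eqref{exact}.
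\end{proof}

\section{Finite size results}

Put
\[
a_m=\frac12\Big(1-\cot\frac{\pi m}4\Big),\qquad \omega_m=\min\Big(1,\frac4m\Big).
\]

\begin{theorem}
Fix a real $m>1$ and a spin $j$. Let $N\to\infty$ with $N/2-j$ an integer.

\emph{(i)} There are polynomials $P_{kl}$, depending on $m$ and $j$, which give an asymptotic expansion to all orders
\begin{equation}\label{all}
N(\hat E_j-Ne_\infty-f_\infty)\sim\chi_j+\sum_{\substack{k,l\ge0\\ k+l\ge1}}\frac{P_{kl}(\ln N)}{N^{k+4l/m}} .
\end{equation}
They are constants unless $m$ is rational with an even numerator in lowest terms.

\emph{(ii)} With $A_j$ given by Eqs.~\eqref{A0} and \eqref{Aj}, and for some $C$,
\begin{equation}\label{main}
N(\hat E_j-Ne_\infty-f_\infty)=\chi_j-\frac{a_m\chi_j}N+\frac{A_j}{N^{4/m}}+O\big(N^{-2\omega_m}\ln^CN\big).
\end{equation}
The term with $A_j$ is omitted for $m\le2$, and the term with $a_m$ for $m\ge8$, since their orders then lie within the remainder. At $m=4$ the sum of the two terms is replaced by its limit, which is $-\chi_j\ln N/(2\pi N)+O(1/N)$.

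\emph{(iii)} For $m>4$ and $j>0$ we have $A_0<0<A_j$. Thus $N(\hat E_0-\hat E_j)$ tends to $h_{1,1+2j}$ from below, exactly at the rate $N^{-4/m}$.
\end{theorem}

\begin{proof}
We first expand the energy \eqref{exact}, and then identify it with $E_j$.

\emph{Expansion of the data.} In the inversion formula
\[
\bar b(x)=\frac1{2\pi i}\int_{\Re\kappa=\eta}\tilde b(\kappa)\,e^{\kappa x}\,\frac{d\kappa}\kappa
\]
move the contour to a line $\Re\kappa=P$ which avoids the poles. This gives a finite sum of residues, and a remainder $O(e^{P\Re x})$ on the whole strip. The same holds for $\bar G$. The positive poles of $\tilde b$ lie among the odd integers and the multiples of $4\alpha$. Those of $\tilde G$ lie among the odd integers and the multiples of $2\alpha$.

Therefore $s_N(\theta)$ and $\bar G(\theta+t-2R)$ have complete expansions in the monomials of Eq.~\eqref{all}, starting at order $N^{-\omega_m}$ or later. Their coefficients and remainders are controlled in the spaces $\cB_d$, with $d$ depending on the order. Logarithms come only from double poles, and these require a rational $m$ with even numerator.

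\emph{Expansion of the solution.} Let $h=z-z_0$, which is $O(N^{-\eta})$ in $\cB_3$. Apply Taylor's formula in $u$ to $\br f^R_{z_0+uh}$. Eq.~\eqref{weight} holds for $0\le u\le1$ and dominates every exponential. So the remainder of order $k$ is $O(N^{-k\eta})$. In the Taylor coefficients the contours can be extended to infinity, with an error smaller than any power of $1/N$.

The coefficients then become $N$-independent forms $T_i[f;h]$. They are linear in $f$, homogeneous of degree $i$ in $h$, and continuous on each $\cB_d$. In a suitable $\cB_d$, Eq.~\eqref{finite} becomes
\begin{multline}\label{boot}
\cJ h=s_N-\br{\bar G(\theta+t-2R)}-\sum_{i=2}^{k-1}T_i[\bar G(\theta-t);h]\\
-\sum_{i=1}^{k-1}T_i[\bar G(\theta+t-2R);h]+O(N^{-k\eta}).
\end{multline}
Suppose that, in some $\cB_d$, $h$ is a finite sum of the monomials of Eq.~\eqref{all} up to $O(N^{-P})$. This is true for $P=\eta$, with the empty sum. Every term in the two sums of Eq.~\eqref{boot} contains at least two factors of size $O(N^{-\eta})$. So, for large $k$, the right side has such an expansion up to $O(N^{-P-\eta})$. By Lemma~\ref{inv} the same is true of $h$.

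By induction $h$ has a complete expansion. One more use of Taylor's formula, in Eq.~\eqref{exact}, gives Eq.~\eqref{all} with leading term $\zeta(1)=\chi_j$.

\emph{First corrections.} Eq.~\eqref{boot} shows that $h$ starts at order $N^{-\omega_m}$ or later. Hence the two sums in that equation are $O(N^{-2\omega_m}\ln^CN)$. To this accuracy, the right side of Eq.~\eqref{exact} is $\chi_j-\Lambda[e^th]$. Since $G$ is even, Fubini's theorem gives
\[
\Lambda[e^th]=\Lambda[h\,\cJ z_0']=\Lambda[z_0'\,\cJ h]=\br{\cJ h}.
\]
We insert the first two terms of Eq.~\eqref{boot} and their residue expansions. The correction to $\chi_j$ is then the sum of the residues of
\begin{equation}\label{res}
\frac1\kappa\Big[\tilde b(\kappa)\,\zeta(\kappa)\,e^{-\kappa R}-\tilde G(\kappa)\,\zeta(\kappa)^2\,e^{-2\kappa R}\Big].
\end{equation}
Only the poles $\kappa=1,4\alpha$ of the first term and the pole $\kappa=2\alpha$ of the second can exceed the remainder. When they are simple, Eqs.~\eqref{G} and \eqref{b} give
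\[
\operatorname*{Res}_{1}\tilde b=-\frac{2a_m}\pi,\qquad
\operatorname*{Res}_{4\alpha}\frac{\tilde b}\kappa=-\frac{\tan2\pi\alpha}{2\pi},\qquad
\operatorname*{Res}_{2\alpha}\frac{\tilde G}\kappa=-\frac{\tan\pi\alpha}{2\pi}.
\]
With $e^{-R}=\pi/(2N)$ and Lemma~\ref{amp}, we obtain Eq.~\eqref{main}.

At $m=4$ the two poles of $\tilde b$ merge. The sum of their residues is a contour integral, so it is continuous in $m$. At $m=4$ we have $\tilde b\sim\pi^{-2}(\kappa-1)^{-2}$, which gives the stated logarithm.

\emph{Identification.} For $j>0$, Lemmas~\ref{ground}(a) and~\ref{exist} show that the energy is $E_j$. For $j=0$, Lemma~\ref{ground}(b) shows that it is $E_0$ or $E_1$. For large $N$ it cannot be $E_1$, whose expansion is now known, because $\chi_0\ne\chi_1$. This proves (i) and (ii).

\emph{Signs.} For $\alpha<1/4$, Eq.~\eqref{A0} gives $A_0<0$. For $j>0$ we have $(-3\alpha)_{2j}<0$, and every term of the sum in Eq.~\eqref{Aj} is positive. This proves (iii).
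\end{proof}

We now specialize to the first unitary models. Table~\ref{tab} collects the results for the estimators $c(N)=24N(\hat E_0-Ne_\infty-f_\infty)$ and $h_{1,1+2j}(N)=N(\hat E_0-\hat E_j)$.

\subsection{$m=3$}

For the Ising model $a_3=1$. The factor $\sin3\pi\alpha$ makes $A_j$ vanish in the type-II sectors $j\le1$. So the first correction amounts to the shift $N\to N+1$. This agrees with the free fermion formula $\sqrt2\,E_0=N-2+1/\sin\frac\pi{2(N+1)}$.

\subsection{$m=4$}

For the tricritical Ising model the shift grows with the size: it is $\frac1{2\pi}\ln N+O(1)$ in every sector. The merging of the poles also checks Eq.~\eqref{A0}. Near $m=4$ that formula gives $A_0\simeq-7/(120\pi(m-4))$, which cancels the pole of $-a_m\chi_0$ with $\chi_0=7/240$.

\subsection{$m=5$}

For the 3-state Potts model $a_5=0$, and there are no logarithms. The amplitudes are
\[
A_0=-\frac{5(5+3\sqrt5)}{112\,\pi^{3/2}}\;\frac{\Gamma(\frac65)\Gamma(\frac75)\Gamma(\frac{13}5)}{\Gamma(\frac{19}{10})}\Big(\frac{5\pi}{64}\Big)^{4/5}\approx-0.03695,
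\]
together with $A_1=-\frac{53}3A_0$ and $A_2=-\frac{59489}{676}A_0$.

The Potts chain of $L$ spins with free ends has Hamiltonian $N-1-\sqrt3\,H$, with $N=2L$. Its ground state lies in the sector $j=0$ \cite{ABBBQ}. Apart from the bulk and surface terms, its energy is therefore
\begin{equation}
-\frac{\sqrt3\,\pi}{20\,L}-\frac{3\sqrt3\,\pi A_0}{(2L)^{9/5}}+O(L^{-13/5}).
\end{equation}
There is no $L^{-2}$ term. This proves the conjectured Eq.~(57) of \cite{LSUO}, and the remainder is bounded by the power suggested there. Matching our amplitude with their Eq.~(54) gives the value $0.00924$ for the coupling of the irrelevant field of dimension $14/5$. The estimate which they take from \cite{Rei} is $0.009237(7)$.

\section{Conclusions}

We have shown that the approach of the sector ground states to their conformal values is described, to all orders, by the two scales $1/N$ and $N^{-4/m}$. We have computed the first amplitude of each kind. In field theory language, the first is a shift of the length. The second is the effect of the bulk field $\phi_{3,1}$, of dimension $2+4/m$.

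The second correction dominates for every $m>4$. For the Potts chain, the $N^{-4/5}$ term in each of the three estimators is still about $8$ to $9$ percent of the limit at $N=24$, the largest size used in \cite{Bec}. It can now be subtracted exactly. Our results concern fixed $m$ and $j$, and we have not treated the excited levels within a sector.

\begin{table}[ht]
\caption{Leading corrections to $c$ and $h_{1,1+2j}$. The decimals are rounded values of the exact amplitudes.}\label{tab}
\centering\small
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{ccccc}
\hline
$m$&$c(N)$&$h_{1,3}(N)$&$h_{1,5}(N)$&remainder\\
\hline
3&$\frac12\big(1-\frac1N\big)$&$\frac12\big(1-\frac1N\big)$&--&$O(N^{-2})$\\
4&$\frac7{10}\big(1-\frac{\ln N}{2\pi N}\big)$&$\frac35\big(1-\frac{\ln N}{2\pi N}\big)$&--&$O(N^{-1})$\\
5&$\frac45-0.887\,N^{-4/5}$&$\frac23-0.690\,N^{-4/5}$&$3-3.29\,N^{-4/5}$&$O(N^{-8/5})$\\
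\hline
\end{tabular}
\end{table}

\end{document}
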